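\documentclass[12pt]{amsart}
\usepackage{amsfonts,latexsym,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
{\theoremstyle{definition} \newtheorem{defin}[theorem]{Definition}}
{\theoremstyle{remark} \newtheorem{example}[theorem]{Example}}

\newcommand{\Cbb}{{\mathbb C}}
\newcommand{\Pbb}{{\mathbb P}}
\newcommand{\Qbb}{{\mathbb Q}}
\newcommand{\Rbb}{{\mathbb R}}
\newcommand{\Zbb}{{\mathbb Z}}
\newcommand{\Sbb}{{\mathbb S}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\one}{{\mathbf 1}}
\DeclareMathOperator{\Eu}{Eu}
\DeclareMathOperator{\Pf}{Pf}

\title[Euler obstruction and Lipschitz geometry]{The local Euler obstruction of a hypersurface is not determined by its multiplicity and its outer Lipschitz geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

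\begin{document}

\begin{abstract}
We construct arbitrarily many normal hypersurface singularities in $\Cbb^{14}$ which have the same multiplicity and are bi-Lipschitz homeomorphic for the outer metric, but whose local Euler obstructions are pairwise distinct.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Chern classes of singular varieties were constructed by M.-H.~Schwartz \cite{Sc}, with radial frames, and by R.~MacPherson \cite{MP}, with the Nash transform. The singularities enter MacPherson's construction through an integer $\Eu_X(x)$ attached to each point, the {\em local Euler obstruction.\/} Brasselet and Schwartz \cite{BS} proved that the two constructions agree by relating this integer to indices of radial fields. Aluffi and Brasselet \cite{AB} later found a proof which does without it.

One would like to know how much of the geometry of a germ $(X,0)\subset(\Cbb^n,0)$ is needed to determine $\Eu_X(0)$. The topology of $X$ is not enough, since the Euler obstruction of a curve is its multiplicity. The next candidate is the {\em outer Lipschitz geometry,\/} that is, the distance induced by $\Cbb^n$, taken up to bi-Lipschitz homeomorphism. It determines the multiplicity in dimension at most two \cite{FFS}. For normal surfaces, Neumann and Pichon \cite{NP} recover from it the polar data as well.

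In dimension three it no longer determines the multiplicity. Birbrair, Fernandes, Sampaio and Verbitsky \cite{BFSV} proved this with cones over different embeddings of $\Pbb^1\times\Pbb^1$ whose links are diffeomorphic; see also \cite{FJS}. Such cones can have different Euler obstructions. But these examples rely on changing the polarization of a nonsingular variety, so they have high codimension. For the cone over a nonsingular projective hypersurface, the Euler obstruction is a function of the dimension and the multiplicity.

This leaves the possibility that, for hypersurfaces, the Euler obstruction is determined by the multiplicity together with the outer Lipschitz geometry. We show that it is not.

\begin{theorem}\label{main}
There is a constant $c>0$ such that, for infinitely many $d$, one can find at least $cd^2$ hypersurfaces $Y_i\subset\Pbb^{13}$ of degree $d$ whose affine cones $X_i\subset\Cbb^{14}$ are normal and have the following properties.
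\begin{enumerate}
\item Any two of the pointed spaces $(X_i,0)$ are bi-Lipschitz homeomorphic for the outer metric.
\item The integers $\Eu_{X_i}(0)$ are pairwise distinct.
\item The complex links of the germs $(X_i,0)$ have pairwise distinct Euler characteristics.
\item The Schwartz--MacPherson classes of the $Y_i$ have pairwise distinct images in $A_*\Pbb^{13}$, although $\chi(Y_i)$ does not depend on $i$.
\end{enumerate}
\end{theorem}

All the $X_i$ have multiplicity $d$, and the same monodromy zeta function, as this depends only on $d$ and $\chi(Y_i)$. By (2) and the formula of L\^e and Teissier \cite{LT}, their sequences of polar multiplicities are distinct. By (3), so are the coefficients of $T_0^*\Cbb^{14}$ in their characteristic cycles. Taking products with a linear space gives (1) and (2) in $\Cbb^n$ for every $n\ge14$.

The theorem has two limitations. The singularities are not isolated, and we do not claim that the homeomorphisms extend to $\Cbb^{14}$. So it does not settle the corresponding questions for isolated singularities or for ambient equivalence. For the multiplicity under ambient equivalences, see \cite{RT} and \cite{Sa}.

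As in \cite{BFSV}, we compare cones by comparing their links. From the work of Libgober and Wood on complete intersections \cite{LW} we borrow the idea of combining a classification up to bounded ambiguity with a large supply of numerical coincidences. Here the coincidences come from the degrees of the entries of a Pfaffian.

In Section~\ref{crite} we describe a class of cones whose outer Lipschitz geometry is determined, up to a bounded number of possibilities, by
\begin{itemize}
\item the Euler characteristic of the projective hypersurface; and
\item the Euler characteristic of its singular locus.
\end{itemize}
In Section~\ref{pfaff} we construct cones of this class for which the degree and these two numbers stay fixed while the Euler obstruction varies.

\section{A criterion for bi-Lipschitz equivalence}\label{crite}

Homology has integer coefficients. Subsets of Euclidean spaces carry the outer metric. For a reduced homogeneous polynomial $f$ on $\Cbb^{14}$, we write $X=f^{-1}(0)$, $Y\subset\Pbb^{13}$ for the projective hypersurface, and $K=X\cap\Sbb^{27}$ for the link. We write $\Sigma$ for the singular locus of $X$, $S\subset Y$ for its projectivization, and $L=\Sigma\cap\Sbb^{27}$.

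\subsection{}
We first fix the transversal singularity.

\begin{example}[The transversal model]\label{model}
On $\Lambda^2(\Cbb^4)^\vee\oplus\Cbb^3\cong\Cbb^9$, let
$$f_0(\omega,z)=\Pf(\omega)+z_1^2+z_2^3+z_3^5\quad.$$
This function is invariant under $SU(4)$. The Pfaffian is a nondegenerate quadratic form in six variables, so $f_0$ is the singularity $E_8$ in nine variables. Its link is a homotopy $15$-sphere \cite{Br}; hence $X_0=f_0^{-1}(0)$ is a topological manifold.

The Milnor fibre of $f_0$ is a bouquet of eight $8$-spheres. A general hyperplane section is of type $A_2$, so the complex link is a bouquet of two $7$-spheres. Therefore $\Eu_{X_0}(0)=-1$.
\end{example}

\begin{defin}\label{type}
The cone $X$ is {\em of type $E_8$\/} if $S$ is a nonsingular fourfold and there is an $SU(4)$-bundle $\cK$ on $L$ such that:
\begin{enumerate}
\item[(a)] there is a diffeomorphism from a neighbourhood of $L$ in $\Sbb^{27}$ onto a neighbourhood of the zero section of $\Lambda^2\cK^\vee\oplus\Cbb^3$, which is the identity on $L$ and carries $f$ to the fibrewise function $f_0$;
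\item[(b)] $L$ is $3$-connected, and $c_2(\cK):H_4(L)\to\Zbb$ is surjective.
\end{enumerate}
\end{defin}

By (a), the link $K$ of such a cone is a closed topological $25$-manifold. It is $11$-connected, like the link of any hypersurface in $\Cbb^{14}$ (\cite{Mi}, Theorem~5.2).

\begin{lemma}\label{ranks}
If $X$ is of type $E_8$, then $H_4(L)$ is free of rank $\chi(S)-5$, and $H_{12}(K)$ is free of rank $\chi(Y)-13$.
\end{lemma}

\begin{proof}
Let $(V,B,k)$ be $(L,S,4)$ or $(K,Y,12)$. Then $V$ is a $(k-1)$-connected closed manifold, and a circle bundle over $B$. Hence $B$ satisfies Poincar\'e duality over $\Zbb$, and the Gysin sequence gives $H_j(B)\cong H_j(\Pbb^\infty)$ for $j<k$.

As $k$ is even, it follows that $H^k(B)$ is free of rank $\chi(B)-k$, that $H^{k+1}(B)=0$, and that $H^{k+2}(B)\cong\Zbb$. Thus $H_k(V)\cong H^{k+1}(V)$ is the kernel of the map $H^k(B)\to H^{k+2}(B)$ given by the hyperplane class. This map is not zero, since that class is ample.
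\end{proof}

\subsection{}
We recall a fact about surgery (\cite{KM}, \S5). Let $V$ be a closed $(k-1)$-connected $(2k+1)$-manifold with $H_k(V)$ free. Perform surgery on disjoint framed $k$-spheres which represent part of a basis. Then the result is $(k-1)$-connected, and its $H_k$ is the quotient of $H_k(V)$ by these classes. The {\em dual spheres,\/} on which surgery gives back $V$, are null-homologous, hence null-homotopic.

\begin{lemma}\label{split}
Let $k=4$ or $12$, and let $V_0$ be a compact oriented $(k-1)$-connected smooth manifold of dimension $2k+1$. Let $V$ be obtained by surgery on $b$ disjoint null-homotopic framed $k$-spheres in the interior of $V_0$, and assume that $\operatorname{rk}H_k(V)=\operatorname{rk}H_k(V_0)+b$.

Then $V\cong V_0\#M$ relative to the boundary, where $M$ belongs to a list of at most two oriented manifolds depending only on $k$ and $b$. The group $H_k(M)$ is spanned by the dual spheres.
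\end{lemma}

\begin{proof}
By the engulfing theorem \cite{HZ}, the given spheres lie in a smooth disc. So $V\cong V_0\#\partial W$, where $W$ is a $(2k+2)$-disc with $b$ handles of index $k+1$. The group $H_k(\partial W)$ is the cokernel of the intersection form of $W$, and is spanned by the dual spheres. It has rank $b$, so the form is zero.

Such a handlebody is determined by its intersection form and by the map $H_{k+1}(W)\to\pi_k(SO(k+1))$ which records normal bundles of embedded spheres \cite{W1}. When the form is zero this map is additive. For our values of $k$ its target is $\Zbb/2$. Up to automorphisms of $\Zbb^b$, there are at most two homomorphisms $\Zbb^b\to\Zbb/2$.
\end{proof}

\begin{theorem}\label{crit}
There is a constant $C$ such that the cones of type $E_8$ with given values of $\chi(Y)$ and $\chi(S)$ fall into at most $C$ classes under bi-Lipschitz homeomorphisms preserving the origin.
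\end{theorem}

\begin{proof}
By Lemma~\ref{ranks}, the ranks $b$ of $H_4(L)$ and $b'$ of $H_{12}(K)$ are given. We subdivide the set of cones several times, each time into a number of parts bounded independently of $b$ and $b'$.

{\em The pair $(L,\cK)$.\/} By (a), the stable normal bundle of $L$ is $\Lambda^2\cK^\vee$. By (b), there is a basis $e_1,\dots,e_b$ of $H_4(L)$ on which $c_2(\cK)$ takes the values $1,0,\dots,0$. Represent $e_2,\dots,e_b$ by disjoint embedded spheres. On these $\cK$ is trivial. So their normal bundles are stably trivial, and hence trivial, since they have rank $5$.

Surgery on these spheres gives a $3$-connected manifold $L_0$ with $H_4(L_0)=\Zbb e_1$. By Lemma~\ref{split}, $L\cong L_0\#M$ with at most two possibilities for $M$. The class $c_2(\cK)$ vanishes on $H_4(M)$ and generates $H^4(L_0)$.

There are only finitely many possibilities for $L_0$. Indeed, it has a decomposition with one handle of each of the indices $0,4,5,9$ \cite{Sm}. The first two handles form a $D^5$-bundle over $\Sbb^4$, which is determined by $c_2(\cK)(e_1)=1$. The attaching sphere of the $5$-handle is null-homologous in this disc bundle, and surgery on it turns the boundary into a sphere. So, up to sign, it is homotopic in the boundary to a fibre, and therefore isotopic to a fibre \cite{Ha}. The framing of this handle and the attachment of the last disc range over the finite groups $\pi_4(SO(4))$ and $\Theta_9$.

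Since $\pi_4(SU(4))=0$, the number of $SU(4)$-bundles on $L$ with given $c_2$ is at most the order of the finite group $\pi_8(SU(4))$. We may therefore assume that all our cones have the same pair $(L,\cK)$, and we fix identifications.

For small $\epsilon$, let $N\subset K$ be the set which corresponds under (a) to the zeros of $f_0$ in the $\epsilon$-disc bundle. It is a bundle over $L$ whose fibre is the cone on a homotopy $15$-sphere. So the pair $(N,\partial N)$ is $15$-connected. Write $K=N\cup E$, where $E$ is a compact smooth manifold with boundary $\partial N$. The space $N$ and a collar of $\partial N$ in $E$ are now the same for any two of our cones. We orient each $E$ by means of a fixed orientation of $\partial N$.

{\em The middle homology.\/} The pair $(K,E)$ is $15$-connected. Moreover $E$ is stably parallelizable, because $df$ trivializes its normal bundle in $\Sbb^{27}$. Thus a basis of $H_{12}(K)$ is represented by disjoint framed spheres in the interior of $E$. Surgery on them gives a manifold $E_0$ such that $N\cup E_0$ is a homotopy sphere. Hence $E_0$ is $14$-connected, and by excision
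\begin{equation}\label{rel}
H_j(E_0,\partial N)\cong\widetilde H_{j-1}(L)\qquad(j\le24)\quad.
\end{equation}
By Lemma~\ref{split}, $E\cong E_0\#M'$ relative to the boundary. We may assume that $M'$ is the same for all our cones.

{\em The manifold $E_0$.\/} The following argument is of the kind used to classify thickenings \cite{W2}. As $E_0$ is $14$-connected, any map to it from a complex of dimension at most $13$ has a null-homotopy, unique up to homotopy. This gives a canonical oriented framing of $TE_0$ over the $13$-skeleton of $\partial N$. For $0<j\le10$ we have
$$H^j(\partial N;\pi_j(SO(25)))\cong H^j(L;\pi_j(SO))\quad.$$
Since $\pi_4(SO)=\pi_5(SO)=0$, this group is $\Zbb/2$ for $j=9$ and zero otherwise. So the framing has at most two possible homotopy classes over the $10$-skeleton. We may assume that this class is the same for all our cones.

Let $E_0$ and $E_0'$ come from two such cones, and let $E_0^\circ$ be $E_0$ with an open disc removed. By \eqref{rel} and \cite{Sm}, $E_0^\circ$ is obtained from the collar by attaching handles of indices $5$, $6$ and $10$. The identity of the collar extends to a map $E_0^\circ\to E_0'$, because $E_0'$ is $14$-connected. As the canonical framings agree, this map is covered by an isomorphism of tangent bundles which is the identity over the collar.

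By Hirsch's theorem \cite{Hi}, the map is then homotopic to an immersion, relative to the collar. The cores of the handles have dimension at most $10$, so by general position we may take the immersion to be injective on the union of the collar and the cores. Shrinking the handles gives an embedding $E_0^\circ\to E_0'$.

This embedding induces an isomorphism on $H_j(\,\cdot\,,\partial N)$ for $j\le24$. Indeed, for $j\le14$ both groups map isomorphically to $\widetilde H_{j-1}(\partial N)$, and for $15\le j\le24$ both are zero. The closure of the complement of the image is therefore acyclic. It is also simply connected and bounded by a sphere, so it is a disc \cite{Sm}. Extending radially over the two discs, we obtain a bi-Lipschitz homeomorphism $E_0\to E_0'$ which is the identity on the collar and a diffeomorphism outside a disc.

{\em Conclusion.\/} Form the connected sum with $M'$ away from that disc, and glue in the identity of $N$. We get a homeomorphism $\varphi:K\to K'$. Near $N$ it is the restriction of a diffeomorphism between open subsets of $\Sbb^{27}$. Elsewhere it is a locally bi-Lipschitz map between smooth submanifolds. So $\varphi$ is locally bi-Lipschitz for the outer metrics, and hence bi-Lipschitz by compactness. The map $x\mapsto|x|\,\varphi(x/|x|)$ is then a bi-Lipschitz homeomorphism $(X,0)\to(X',0)$.
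\end{proof}

\section{The Pfaffian cones}\label{pfaff}

We now construct cones of type $E_8$ and compute their invariants. The hyperplane class is denoted by $h$.

\subsection{}
Call $u=(u_1,\dots,u_r)$ a {\em degree sequence\/} if $r\ge6$ is even and the $u_i$ are nonnegative integers, at most one of which is zero. Put $p_k=\sum_iu_i^k$ and $d=p_1$.

Assume that $30$ divides $d$. Let $A$ be a skew-symmetric $r\times r$ matrix whose entries $A_{ij}$, $i<j$, are general forms of degree $u_i+u_j$ on $\Cbb^{14}$. Let $z_1,z_2,z_3$ be general forms of degrees $d/2$, $d/3$, $d/5$. Then
$$f=\Pf(A)+z_1^2+z_2^3+z_3^5$$
is homogeneous of degree $d$. We call $X=f^{-1}(0)$ a {\em Pfaffian cone.\/}

We will use the local Lefschetz theorem in the following form (\cite{HL}; \cite{GM}, II.1.3). Let $V$ be an affine variety through the origin, let $V^\circ$ be a nonsingular Zariski open subset of pure dimension $n$, and let $\psi:V\to\Cbb^e$ be a regular map with $\psi(0)=0$. Then, for $0<\eta\ll\epsilon\ll1$, the pair
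$$\bigl(V^\circ\cap\Sbb_\epsilon,\ V^\circ\cap\Sbb_\epsilon\cap\{|\psi|\le\eta\}\bigr)$$
is $(n-e-1)$-connected.

\begin{lemma}\label{isE8}
Pfaffian cones are normal and of type $E_8$. Near each point of $\Sigma\smallsetminus\{0\}$, the function $f$ equals $f_0$ in suitable holomorphic coordinates.
\end{lemma}

\begin{proof}
By generic smoothness, the map $(A,z)$ on $\Cbb^{14}\smallsetminus\{0\}$ is transverse to any given finite collection of nonsingular subvarieties of its target. The function $\Pf+z_1^2+z_2^3+z_3^5$ on the target is critical exactly where $z=0$ and the corank is at least $4$. The variety $\Omega$ of skew-symmetric matrices of corank $4$ has codimension $6$. The matrices of larger corank have codimension $15$, so they are avoided. Thus
$$\Sigma\smallsetminus\{0\}=\{x\ne0\ :\ A(x)\in\Omega,\ z(x)=0\}$$
is nonsingular of dimension $5$. In particular $X$ is reduced and normal.

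Let $\cK$ be the kernel of $A$ over $L$. The Pfaffian of the form induced on $\Cbb^r/\cK$ trivializes $\det\cK$. A compatible hermitian metric makes $\cK$ an $SU(4)$-bundle.

For $x\in\Sbb^{27}$ near $L$, let $y$ be the nearest point of $L$. Write $A(x)$ in blocks $A^{ij}$ for the decomposition $\Cbb^r=\cK_y\oplus\cK_y^\perp$, and put
$$\omega(x)=A^{11}-A^{12}(A^{22})^{-1}A^{21}\in\Lambda^2\cK_y^\vee\quad.$$
Then $\Pf A(x)=\theta(x)\Pf\omega(x)$, where $\theta$ is smooth and equal to $1$ on $L$. The map $x\mapsto(y,\sqrt{\theta(x)}\,\omega(x),z(x))$ carries $f$ to $f_0$. By transversality its differential is invertible along $L$. This proves (a). The same computation with a fixed decomposition of $\Cbb^r$ gives the holomorphic coordinates.

For (b), note that $\Omega$ is an orbit of $GL_r$, homotopy equivalent to
$$U(r)/\bigl(U(4)\times Sp(r/2-2)\bigr)\quad.$$
Since $U(r)/U(4)$ is $8$-connected, the map $\Omega\to BSp(r/2-2)$ classifying $\Cbb^r/\cK$ is $9$-connected. So $\Omega$ is $3$-connected, and $c_2(\cK):\pi_4(\Omega)\to\Zbb$ is an isomorphism.

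Apply the local Lefschetz theorem to
$$V=\Cbb^{14}\times\overline\Omega\ ,\qquad V^\circ=\Cbb^{14}\times\Omega\ ,\qquad\psi(x,a)=(a-A(x),z(x))\quad.$$
Here $n-e=5$. These data are homogeneous for positive weights, so $V^\circ\cap\Sbb_\epsilon$ is homotopy equivalent to $\Omega$. Away from the origin, $\psi^{-1}(0)$ is the graph of $A$ over $\Sigma\smallsetminus\{0\}$. It lies in $V^\circ$ and is cut out transversally, so the second member of the pair is homotopy equivalent to $L$. Hence $A:L\to\Omega$ is $4$-connected, and (b) follows.
\end{proof}

\subsection{}
Let $\cE=\bigoplus\cO(u_i)$, and let $\cC$ be the cokernel of $A:\cE^\vee\to\cE$ over $S$. It has rank $4$. The kernel is $\cC^\vee$, so $c_1(\cC)=dh$. The normal bundle of $S$ in $\Pbb^{13}$ is
$$\Lambda^2\cC\oplus\cO(d/2)\oplus\cO(d/3)\oplus\cO(d/5)\quad.$$
Let $s_\lambda(\cC)$ be the Schur polynomial in the Chern roots of $\cC$, and let $P_\mu$ be Schur's $P$-function. Pragacz's formula for skew-symmetric degeneracy loci \cite{Pr} gives
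\begin{equation}\label{prag}
\int_Ss_\lambda(\cC)\,h^{4-|\lambda|}=\frac{d^3}{30}\,P_{\lambda+(3,2,1,0)}(u)\qquad(|\lambda|\le4)\quad.
\end{equation}
Indeed, on the Grassmann bundle of subbundles $\cR\subset\cE$ of corank $4$, the variety $S$ is the zero scheme of $z$ and of the section of $\Lambda^2\cE/\Lambda^2\cR$ induced by $A$. So the left side is $d^3/30$ times the value of the polynomial
$$\sum_{|I|=4}s_\lambda(u_I)\prod_{i<j\text{ in }I}(u_i+u_j)\prod_{i\in I,\ j\notin I}\frac{u_i+u_j}{u_i-u_j}\quad,$$
and for $r$ even this polynomial is $P_{\lambda+(3,2,1,0)}$.

Give $p_k$ the weight $k$. Then $P_\mu$ is a polynomial of weight $|\mu|$ in the {\em odd\/} power sums, with rational coefficients independent of $r$. We recall how it is computed (\cite{Md}, III.8). Put $Q_\mu=2^{\ell(\mu)}P_\mu$. Then $\sum Q_kt^k=\exp\bigl(2\sum_{k\text{ odd}}p_kt^k/k\bigr)$,
$$Q_{(a,b)}=Q_aQ_b+2\sum_{i=1}^b(-1)^iQ_{a+i}Q_{b-i}\quad,$$
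and $Q_\mu$ is the Pfaffian of the $Q_{(\mu_i,\mu_j)}$, with a zero part added if the length is odd. This gives
\begin{equation}\label{lead}
P_{321}=\tfrac15p_1p_5+\cdots,\qquad P_{431}=-\tfrac17p_1p_7+\cdots,\qquad P_{541}=\tfrac19p_1p_9+\cdots,
\end{equation}
where the omitted terms involve only power sums of index less than $5$, $7$, $9$ respectively. It also shows that $p_9$ occurs neither in $P_{532}$, nor in $P_{4321}$, nor in any $P_\mu$ of weight $9$ with three parts.

The Chern roots of $\Lambda^2\cC$ have the form $dh/2\pm a_i$, $i=1,2,3$. Put
$$\xi=\sum_i a_i^2=\tfrac34d^2h^2-2c_2(\cC)\ ,\qquad\alpha=\int_Sh^4\ ,\qquad\beta=\int_S\xi h^2\quad,$$
and define $g_i\in\Qbb[d]$ by
$$\sum_ig_ih^i=\frac{(1+h)^{14}}{(1+dh/2)^7(1+dh/3)(1+dh/5)(1+dh)}\quad.$$
Up to terms of codimension $4$, we then have
$$\frac{c(TS)}{1+dh}=(1+\xi-dh\,\xi)\sum_ig_ih^i\quad.$$
Let $Z$ be a general hypersurface of degree $d$ and $H$ a general hyperplane. Set $\gamma=\chi(S\cap Z)$ and $\delta=\chi(S\cap Z\cap H)$. By adjunction,
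\begin{equation}\label{gd}
\gamma=d\bigl(g_3\alpha+(g_1-d)\beta\bigr)\ ,\qquad\delta=d\bigl((g_2-g_1+1)\alpha+\beta\bigr)\quad.
\end{equation}
By \eqref{prag} and \eqref{lead}, the first formula can be written
\begin{equation}\label{gamma}
\gamma=d^4\,(G_5\,p_5+G_7\,p_7+G_0)\ ,\qquad G_7=\frac{d(g_1-d)}{105}\quad,
\end{equation}
where $G_0,G_5\in\Qbb[d,p_3]$ and $G_5$ has weight at most $4$.

Modulo multiples of $h$, we have $c(\Lambda^2\cC)=1+2c_2+(c_2^2-4c_4)$, where $c_i=c_i(\cC)$. So, modulo multiples of $h$,
$$c_4(TS)=3c_2^2+4c_4=3s_{22}(\cC)+3s_{211}(\cC)+7s_{1111}(\cC)\quad.$$
The multiples of $h$ contribute no $p_9$ to \eqref{prag}. Therefore
\begin{equation}\label{chiS}
\chi(S)=d^3\Bigl(\frac{d\,p_9}{90}+R(d,p_3,p_5,p_7)\Bigr)\quad,
\end{equation}
where $R$ is a fixed polynomial with rational coefficients, of weight at most $10$.

\begin{lemma}\label{varies}
For $d$ large, consider Pfaffian cones with the same values of $d$, $\chi(S)$ and $\gamma$, but with pairwise distinct values of $\alpha$. Then $\chi(Y)$ is the same for all of them, and they satisfy {\rm(2)}, {\rm(3)} and {\rm(4)} of Theorem~\ref{main}.
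\end{lemma}

\begin{proof}
At a point of $S$, the Milnor fibre of $Y$ has Euler characteristic $1+8$. The formula for the Schwartz--MacPherson class of a hypersurface (\cite{PP}; compare \cite{Al}) therefore reads
$$c_*(\one_Y)=c_*(\one_Z)-8\,c_*(\one_{S\smallsetminus Z})\in A_*\Pbb^{13}\quad.$$
In dimension $0$ this gives $\chi(Y)=\chi(Z)-8(\chi(S)-\gamma)$. In dimension $4$ the last term has degree $-8\alpha$. This proves (4).

Let $\sigma=\chi((S\cap H)\smallsetminus Z)$. The same formula on $H$ gives $\chi(Y\cap H)=\chi(Z\cap H)-8\sigma$. Integrating the identity
$$\frac{dh}{1+dh}=d\cdot\frac h{(1+h)(1+dh)}+\frac{dh^2}{(1+h)(1+dh)}$$
against $c(TS)$ gives $\gamma=d\sigma+\delta$.

The complex link of the cone $X$ is $Y\smallsetminus H$. The formula of Brasselet, L\^e and Seade \cite{BLS} expresses $\Eu_X(0)$ as the Euler characteristic of the complex link weighted by $\Eu_X$. By Example~\ref{model} and Lemma~\ref{isE8}, the weight is $-1$ along $S$. Since $\chi(S\cap H)=\sigma+\delta$, we find
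\begin{align*}
\chi(Y\smallsetminus H)&=\text{const}+8\sigma=\text{const}-\frac8d\,\delta\quad,\\
\Eu_X(0)&=\chi(Y\smallsetminus H)-2\chi(S\smallsetminus H)=\text{const}+\Bigl(2-\frac{10}d\Bigr)\delta\quad,
\end{align*}
where the constants depend only on $d$, $\chi(S)$ and $\gamma$.

It remains to see that the values of $\delta$ are distinct. Eliminating $\beta$ in \eqref{gd},
$$\delta=\text{const}+d\Bigl(g_2-g_1+1+\frac{g_3}{d-g_1}\Bigr)\alpha\quad.$$
The leading term of $g_i$ is $(-d)^iw_i$, where $w_i$ is the complete symmetric function of degree $i$ in ten positive numbers: $\frac12$ taken seven times, $\frac13$, $\frac15$ and $1$. So the coefficient of $\alpha$ is
$$d^3\Bigl(w_2-\frac{w_3}{1+w_1}\Bigr)+O(d^2)\quad.$$
As $w_3\le w_1w_2$, this is positive for large $d$.
\end{proof}

\subsection{}
By Theorem~\ref{crit} and Lemmas~\ref{isE8} and~\ref{varies}, Theorem~\ref{main} will follow if we can move $\alpha$ through many values while $d$, $\gamma$ and $\chi(S)$ stay fixed. For this we must prescribe the vector $p=(p_1,p_3,p_5,p_7,p_9)$. This is a form of the Hilbert--Kamke problem, which is easy here because the number $r$ of terms is free.

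Put $v(t)=(t,t^3,t^5,t^7,t^9)$. The vectors $v(1),\dots,v(5)$ are linearly independent, so they span a subgroup $\Gamma$ of finite index in $\Zbb^5$. It contains $v(t)$ for $-5\le t\le5$. Since the tenth finite difference of $v$ vanishes, it contains $v(t)$ for every integer $t$.

\begin{lemma}\label{kamke}
There are positive constants $\kappa_1,\kappa_3,\dots,\kappa_9$ with the following property. If $T$ is a large power of $2$, then every $p\in\Gamma$ satisfying
$$|p_k-\kappa_kT^k|\le T^k\qquad(k=1,3,5,7,9)$$
is the vector of odd power sums of a degree sequence.
\end{lemma}

\begin{proof}
Let $D$ be the diagonal matrix such that $v(2t)=Dv(t)$. Let $\|\cdot\|$ be the maximum norm of the coordinates in the basis $v(1),\dots,v(5)$. Choose an integer $q$ which bounds the operator norm of $D$, and also the norm of every vector of $[-2,2]^5$.

We claim that every $e\in\Gamma$ with $\|D^{-J}e\|\le q$ can be written
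$$e=\sum_{j=0}^J\sum_{t=1}^5n_{j,t}\,v(2^jt)\ ,\qquad n_{j,t}\in\Zbb\ ,\quad|n_{j,t}|\le q\quad.$$
This is clear for $J=0$. For $J>0$, let the $n_{J,t}$ be the integers nearest to the coordinates of $D^{-J}e$. The remainder $e'=e-\sum_tn_{J,t}v(2^Jt)$ lies in $\Gamma$, and $\|D^{-J}e'\|\le\frac12$. So $\|D^{-(J-1)}e'\|\le q$, and the claim follows by induction.

Now let $T=2^J$ and $e_J=(q+1)\sum_{j=0}^J\sum_{t=1}^5v(2^jt)$. The vectors $D^{-J}e_J$ converge to a vector $(\kappa_k)$ with positive entries. For $J$ large and $p$ as in the statement, $D^{-J}(p-e_J)$ lies in $[-2,2]^5$. Hence
$$p=\sum_{j,t}(q+1+n_{j,t})\,v(2^jt)\quad,$$
with all coefficients positive. List the numbers $2^jt$ with these multiplicities, and add a zero if the length of the list is odd.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $T$ be a large power of $2$. Choose $p\in30\Gamma$ at bounded distance from $(\kappa_kT^k)_k$. Then $d=p_1$ is a multiple of $30$, of the order of $T$.

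Fix a positive integer $m_0$ with $m_0\Zbb^5\subset\Gamma$. Let $m_1$ be a common denominator of the coefficients of $G_5$, $G_7$ and $R$, and put $m=m_0m_1^2$. For an integer $t\ge0$, define $p(t)$ by keeping $p_1$ and $p_3$ and setting
\begin{align*}
p_5(t)&=p_5+tmd\,G_7\ ,\qquad p_7(t)=p_7-tmd\,G_5\quad,\\
p_9(t)&=p_9-\frac{90}d\Bigl(R(d,p_3,p_5(t),p_7(t))-R(d,p_3,p_5,p_7)\Bigr)\quad.
\end{align*}
The increments of $p_5$ and $p_7$ are multiples of $m_0m_1d$. So the increment of $R$ is a multiple of $m_0d$, and that of $p_9$ is a multiple of $m_0$. Thus $p(t)\in\Gamma$.

By the bounds on the weights, for $t\le T^2$ the three increments are $O(tT^3)$, $O(tT^5)$ and $O(tT^7)$. So there is an $\epsilon>0$, independent of $T$, such that Lemma~\ref{kamke} applies to $p(t)$ for $0\le t\le\epsilon d^2$. For each such $t$ we obtain a degree sequence, and hence a Pfaffian cone of degree $d$.

By \eqref{gamma} and \eqref{chiS}, neither $\gamma$ nor $\chi(S)$ depends on $t$. By \eqref{prag} and \eqref{lead}, $\alpha$ is an affine function of $t$ with slope $md^5G_7/150$, which is not zero. Lemma~\ref{varies} shows that these cones satisfy (2), (3) and (4), and have the same $\chi(Y)$. By Lemma~\ref{isE8} and Theorem~\ref{crit}, at least $\epsilon d^2/C$ of them lie in a single bi-Lipschitz class.
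\end{proof}

\end{document}
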